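\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Dirac equation and a moving solenoid]{Dispersive estimates for the Dirac equation in the field of a moving Aharonov--Bohm solenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global in time local smoothing and Strichartz estimates, and asymptotic completeness, for the massless Dirac equation with an Aharonov--Bohm solenoid in arbitrary motion. We assume only that the speed stays away from that of light and that the normalized flux is not in $\frac12+\Z$. The constants are uniform over all such motions. The proof rests on a monotonicity formula on the light cones issuing from the solenoid, in which the acceleration does not appear.
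\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma=(\sigma_1,\sigma_2)$ be the first two Pauli matrices and let $D=-i\nabla$. A massless Dirac particle in the plane, in the presence of an infinitely thin solenoid at rest at the origin \cite{AB}, has the Hamiltonian
\[
\D_A=\sigma\cdot(D+A),\qquad A(y)=\alpha\,\frac{(-y_2,y_1)}{|y|^2}.
\]
Suppose now that the solenoid travels along a curve $X(t)$ with velocity $v=\dot X$. The electromagnetic potential becomes the closed form $\alpha\,d\arg(x-X(t))$, and the wave function $\psi:\R\times\R^2\to\C^2$ solves
\begin{equation}\label{eq}
\begin{cases}
i\partial_t\psi=\sigma\cdot\big(D+A(x-X(t))\big)\psi-v(t)\cdot A(x-X(t))\,\psi,\\
\psi(0)=f.
\end{cases}
\end{equation}
The scalar term is what makes the electric field, like the magnetic one, vanish away from the solenoid. Our only assumptions are
\begin{equation}\label{hyp}
\alpha\notin\tfrac12+\Z,\qquad X\text{ is Lipschitz},\quad X(0)=0,\quad |v(t)|\le v_*<1\ \text{ a.e.}
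\end{equation}

The potential scales like the Dirac operator, so it cannot be treated as a lower order perturbation. For a solenoid at rest, local smoothing estimates were proved by Cacciafesta and Fanelli \cite{CF}, following \cite{BPST,CS}. Strichartz estimates with angular regularity were obtained in \cite{CYZ}. Pointwise decay and Strichartz estimates without angular loss are due to Cacciafesta, D'Ancona, Yin and Zhang, first without mass \cite{CDYZ} and recently with mass \cite{CDYZ2}. The Schr\"odinger equation with several fixed solenoids is treated in \cite{YZ}. All these works concern a Hamiltonian independent of time and rely on its spectral theory.

This tool is lost when the singularity accelerates. Energy is then exchanged with the field, and no frequency localization is preserved; see \cite{CMV} for the physical effect. For moving Coulomb singularities, the Dirac dynamics was constructed in \cite{KY,CSN} under regularity assumptions on the trajectories. Global estimates are available for short range potentials in uniform or asymptotically uniform motion \cite{RSS,Ch}, and for almost stationary backgrounds \cite{MST}. In general some restriction of this kind is needed: a smooth, positive, compactly supported, time periodic potential can produce exponentially growing waves \cite{CPR}. We know of no earlier global dispersive estimate for a Dirac equation with an accelerated scaling critical singularity. We show that for \eqref{eq} no restriction on the acceleration is needed at all.

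Even for $X=0$ a boundary condition at the solenoid has to be chosen. The domain of the natural self-adjoint realization depends on the velocity, so we express the condition in space-time.

\begin{definition}\label{def}
A \emph{solution} is a function $\psi\in L^\infty(\R;L^2)$ which satisfies the equation in \eqref{eq} weakly on $\{x\neq X(t)\}$, and such that for every bounded interval $I$
\begin{equation}\label{noflux}
\lim_{R\to0}\frac1R\int_I\int_{|x-X(t)|<R}|\psi|^2\,dx\,dt=0 .
\end{equation}
\end{definition}

Solutions are continuous in time with values in $L^2$ (Lemma \ref{charge}). For $X=0$ they are given by the distinguished self-adjoint extension of $\D_A$ used in \cite{CDYZ}.

We write $\jb y=(1+|y|^2)^{1/2}$ and $B_R=\{|y|<R\}$. Unlabelled norms are $L^2$ norms, and $L^2_I=L^2(I\times\R^2)$. Constants in $\lesssim$ depend only on $\alpha$, $v_*$ and the exponents involved. In particular they do not depend on the trajectory. Our first result is the local smoothing estimate.

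\begin{theorem}\label{T1}
Assume \eqref{hyp}. For every $f\in L^2$ the problem \eqref{eq} has exactly one solution, and the maps $f\mapsto\psi(t)$ are unitary. For $1/2<\gamma<1$,
\begin{equation}\label{kato}
\big\|\,|x-X(t)|^{-\gamma}|D|^{\frac12-\gamma}\psi\big\|_{L^2(\R\times\R^2)}\lesssim\|f\|.
\end{equation}
Moreover,
\begin{equation}\label{AH}
\sup_{R>0}\frac1R\int_\R\int_{|x-X(t)|<R}|\psi|^2\,dx\,dt\lesssim\|f\|^2 .
\end{equation}
\end{theorem}

\begin{remark}
These are the counterparts of the estimates in \cite[Theorem 1.1]{CF}, with the free derivative $|D|$ and the range of $\gamma$ of the free equation. The Keel--Smith--Sogge type bounds of \cite{CF} follow as well. For instance, summing \eqref{AH} over dyadic $R\le 2+T$ and using conservation of charge for larger $R$,
\[
\|\jb{x-X(t)}^{-1/2}\psi\|^2_{L^2([0,T]\times\R^2)}\lesssim\log(2+T)\|f\|^2.
\]
\end{remark}

\begin{remark}
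The condition $v_*<1$ cannot be dropped. If $X(t)=(t,0)$, a beam of high frequency accompanies the solenoid for an arbitrarily long time, and \eqref{AH} fails already for $\alpha=0$.
\end{remark}

Next, Strichartz estimates hold with no weight and no loss of angular or ordinary derivatives.

\begin{theorem}\label{T2}
Assume \eqref{hyp}, and let
\begin{equation}\label{adm}
2\le p\le\infty,\quad 2\le q<\infty,\quad\frac2p+\frac1q\le\frac12,\qquad s=1-\frac1p-\frac2q .
\end{equation}
Then
\[
\big\||D|^{-s}\psi\big\|_{L^p(\R;L^q(\R^2))}\lesssim\|f\| .
\]
\end{theorem}

Finally, no motion of the solenoid can capture any part of the wave. Let $\vartheta(t,x)\in(-\pi,\pi]$ be the oriented angle from $x$ to $x-X(t)$.

\begin{theorem}\label{T3}
Assume \eqref{hyp}. For every $f\in L^2$ there are $f_\pm\in L^2$ such that
\[
\lim_{t\to\pm\infty}\big\|\psi(t)-e^{-i\alpha\vartheta(t,\cdot)}e^{-it\sigma\cdot D}f_\pm\big\|=0 .
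\]
The maps $f\mapsto f_\pm$ are unitary on $L^2$.
\end{theorem}

\begin{remark}
All the estimates are at the level of the charge. We do not prove that $\dot H^s$ regularity is propagated, and so the derivatives in Theorem \ref{T2} stay on the left. With derivatives on the right, the range of $q$ is restricted already for a solenoid at rest \cite{CDYZ}. Our argument does not cover $\alpha\in\frac12+\Z$, where the competing behaviours at the solenoid are all of order $|x-X|^{-1/2}$. It also does not cover a mass term or several solenoids.
\end{remark}

The mechanism has a simple classical picture. Consider a light ray with momentum $\xi$. Join its current position to the solenoid by a backward light ray, which meets the solenoid at time $\tau$, and write $x-X(\tau)=r\omega$ with $|\omega|=1$. Then
\[
\frac{d}{d\tau}\,r(|\xi|-\omega\cdot\xi)=-(|\xi|-v\cdot\xi)<0,
\]
whatever the motion is. The decreasing quantity is, up to a constant factor, the symbol of the dilation $r\partial_r$ along the cone. Proposition \ref{mono} is an exact quantum version of this inequality, and it is the main new ingredient. It controls the wave at distances from the solenoid comparable to the wavelength. A positive commutator handles larger distances.

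Several tools are borrowed. Retarded coordinates go back to Newman and Unti \cite{NU}. Weighted identities on outgoing cones are the basis of the method of Dafermos and Rodnianski \cite{DR}. Bounded functions of the dilation generator were used as monotone observables by Soffer \cite{So}. The passage from smoothing to Strichartz estimates follows \cite{RS,BPST}, and our direction dependent gauges are a simple form of the modifiers of Isozaki and Kitada \cite{IK}.

\section{The setup: light cones and the monotonicity formula}

We mostly work with $u(t,y)=\psi(t,y+X(t))$, which solves
\begin{equation}\label{com}
i\partial_tu=Hu,\qquad H=(\sigma-v(t))\cdot(D+A(y)).
\end{equation}
The weak formulation extends to $H^1$ test functions with compact support away from the solenoid, and the change of variables is bi-Lipschitz. Hence the two equations are equivalent, and we call $u$ a solution too. We fix a real $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$.

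\subsection{Conservation of charge and uniform motion}

\begin{lemma}\label{charge}
Let $u$ be a solution. Then $Au\in L^1_{\rm loc}$ and \eqref{com} holds in distributions on $\R^{1+2}$. After modification on a null set, $u\in C(\R;L^2)$. For every bounded Lipschitz function $g(t,y)$,
\begin{equation}\label{cons}
\Big[\int g|u|^2dy\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\big(\partial_tg\,|u|^2+\nabla g\cdot\langle(\sigma-v)u,u\rangle_{\C^2}\big)\,dy\,dt .
\end{equation}
In particular $\|u(t)\|$ is constant, and a solution is determined by $u(0)$.
\end{lemma}

\begin{proof}
By \eqref{noflux}, the norm of $u/|y|$ in $L^2(I;L^1(B_{2R}\setminus B_R))$ is $o(R^{1/2})$. This gives $Au\in L^1_{\rm loc}$, and allows us to remove the cutoff $1-\eta(y/R)$ from a test function.

The function $u_R=(1-\eta(y/R))u$ solves $i\partial_tu_R=(\sigma-v)\cdot Du_R$ up to a source in $L^\infty L^2$. It therefore belongs to $C(\R;L^2)$, and satisfies \eqref{cons} up to the contribution of the source. The Hermitian term $(\sigma-v)\cdot Au_R$ contributes nothing. The derivative of the cutoff contributes $O(R^{-1}\iint_{B_{2R}}|u|^2)=o(1)$.

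The functions $u_R$ define $u(t)$ for every $t$, weakly continuously, and $R\to0$ gives \eqref{cons}. Taking $g=1$ shows that the norm is constant, so $u$ is strongly continuous.
\end{proof}

\begin{lemma}\label{unif}
Let $v$ be constant with $|v|<1$. Then $H$, defined on $C_c^\infty(\R^2\setminus0)$, has a self-adjoint extension such that $|y|^{-1/2}h\in L^2$ for all $h$ in its domain.
\end{lemma}

\begin{proof}
Let first $v=0$. Conjugation by $e^{ik\arg y}$ shifts $\alpha$ by the integer $k$, so we may assume $\alpha\in[0,1)$. For $\alpha=0$ we take the domain $H^1$. Otherwise we take the distinguished extension of \cite[Sections 1.4 and 2]{CDYZ}. Its domain consists of sums $h_0+ch_1$, where $h_0,\,h_0/|y|\in L^2$, and $h_1\in L^2$ is a fixed spinor which is $O(|y|^{-\min(\alpha,1-\alpha)})$ at the origin. Since $\alpha\ne\frac12$, the claim follows.

For $v\ne0$ put $T=(1-v\cdot\sigma)^{1/2}$. Let $L$ be the dilation by $(1-|v|^2)^{-1/2}$ in the direction orthogonal to $v$. The anticommutation relations give
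\[
(\sigma-v)\cdot\xi=T(\sigma\cdot L\xi)T .
\]
In the variable $y'=L^{-1}y$, the potential $LA(Ly')$ differs from $A(y')$ by the gradient of a smooth function homogeneous of degree zero. Thus $H=\mathcal B^*\D_A\mathcal B$, where $\mathcal B$ is bounded and invertible on $L^2$ and on $L^2(|y|^{-1}dy)$, and preserves $C_c^\infty(\R^2\setminus0)$. We take the domain $\mathcal B^{-1}\operatorname{Dom}(\D_A)$.
\end{proof}

\subsection{The equation on light cones}

Since $v_*<1$, every point off the world line of the solenoid can be written uniquely as
\[
(t,x)=(\tau+r,\;X(\tau)+r\omega),\qquad r>0,\quad\omega=(\cos\theta,\sin\theta).
\]
In this subsection and the next, $v=v(\tau)$, $v_r=v\cdot\omega$ and $v_\theta=v\cdot\omega^\perp$, where $\omega^\perp=\partial_\theta\omega$. The coordinates are locally bi-Lipschitz, and
\begin{equation}\label{jac}
(1-v_r)\,d\tau=dt-\omega\cdot dx,\qquad dt\,dx=(1-v_r)\,r\,d\tau\,dr\,d\theta .
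\end{equation}
The vector $y=x-X(t)$ satisfies $|y-r\omega|\le v_*r$. Hence $|y|\approx r$, and $\arg y=\theta+h$ with $h$ single valued and $|\nabla_{t,x}h|\lesssim1/r$. We write
\[
e^{i\alpha h}\psi=r^{-1/2}(a\,e_++b\,e_-),\qquad e_\pm=\tfrac1{\sqrt2}\big(e^{-i\theta/2},\pm e^{i\theta/2}\big),\qquad\Psi=(a,b).
\]
The functions $a,b$ are antiperiodic in $\theta$. On such functions the operator $\Lambda=-i\partial_\theta+\alpha$ has spectrum $\alpha+\frac12+\Z$, so it is invertible by \eqref{hyp}. Finally let
\[
z=\log r,\qquad S=\partial_z=r\partial_r,\qquad
M=\begin{pmatrix}1-v_r&-iv_\theta\\ iv_\theta&1+v_r\end{pmatrix}.
\]
The matrix $M$ is Hermitian and independent of $r$, with eigenvalues $1\pm|v|$.

\begin{lemma}
In the sense of distributions,
\begin{equation}\label{sys}
Sa=\Lambda b,\qquad 2r\,\partial_\tau b=S(M\Psi)_2-\Lambda(M\Psi)_1 .
\end{equation}
\end{lemma}

\begin{proof}
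The function $e^{i\alpha h}\psi$ solves the Dirac equation with potential $\alpha\,d\theta$. In the new coordinates this is the equation $(\partial_t+\sigma\cdot\nabla)(\cdot)=0$ with $\partial_\theta$ replaced by $i\Lambda$. The chain rule gives
\[
\partial_t+\omega\cdot\nabla=\partial_r,\qquad \omega^\perp\cdot\nabla=r^{-1}\partial_\theta,
\]
\[
(1-v_r)(\partial_t-\omega\cdot\nabla)=2\partial_\tau-2v_\theta r^{-1}\partial_\theta-(1+v_r)\partial_r .
\]
Moreover
\[
(\sigma\cdot\omega)e_\pm=\pm e_\pm,\qquad(\sigma\cdot\omega^\perp)e_\pm=\mp ie_\mp,\qquad\partial_\theta e_\pm=-\tfrac i2e_\mp .
\]
The $e_+$ component of the equation is therefore $Sa=\Lambda b$. The $e_-$ component, multiplied by $(1-v_r)r^{3/2}$, is
\[
2r\partial_\tau b=(1+v_r)Sb-v_rb+2iv_\theta\Lambda b-iv_\theta a-(1-v_r)\Lambda a .
\]
Since $\partial_\theta v_r=v_\theta$ and $\partial_\theta v_\theta=-v_r$, the right side equals
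\[
(1+v_r)Sb+iv_\theta\Lambda b-\Lambda\big((1-v_r)a-iv_\theta b\big).
\]
Replacing $\Lambda b$ by $Sa$ gives \eqref{sys}.

The computation applies to mollifications of $\psi$ in $(t,x)$, which solve the equation up to errors tending to zero in $L^2_{\rm loc}$ off the world line. No derivative of $v(\tau)$ occurs, so we can pass to the limit.
\end{proof}

\subsection{The monotonicity formula}

\begin{proposition}\label{mono}
Let $u$ be a solution, and let $\varphi\in H^1(\R^{1+2})$ have compact support in $\{y\ne0\}$. Then
\[
\Big|\int_\R\langle u,\varphi\rangle\,dt\Big|\lesssim\|u(0)\|\Big(\big\||y|^{1/2}\varphi\big\|_{L^2_\R}+\big\||y|^{3/2}\nabla_{t,y}\varphi\big\|_{L^2_\R}\Big).
\]
\end{proposition}

\begin{proof}
Normalize $\|u(0)\|=1$. In Steps 1--3, norms and scalar products are those of $L^2(d\theta)$.

\emph{Step 1: two consequences of charge conservation.} Apply \eqref{cons} to $g=g(\tau)$, with $g$ increasing and $0\le g\le1$. By \eqref{jac} we obtain $2\iint g'(\tau)\|b\|^2\,dr\,d\tau\le1$. Hence
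\begin{equation}\label{flux}
\int_0^\infty\|b(\tau,r)\|^2\,dr\le\tfrac12\qquad\text{for a.e. }\tau .
\end{equation}
Next fix $J=[\tau_0,\tau_1]$ and put
\[
\mathfrak m(z_0)=\int_J\int_{|z-z_0|\le1}\|\Psi\|^2\,dz\,d\tau .
\]
This is comparable to $e^{-z_0}\iint|\psi|^2\,dt\,dx$ over the corresponding region. That region has duration at most $|J|+3e^{z_0}$, and $|y|\lesssim e^{z_0}$ on it. Conservation of charge and \eqref{noflux} show that
\begin{equation}\label{mm}
\mathfrak m\text{ is bounded},\qquad\lim_{z_0\to-\infty}\mathfrak m(z_0)=0,\qquad\limsup_{z_0\to+\infty}\mathfrak m(z_0)\lesssim1,
\end{equation}
where the last constant does not depend on $J$.

\emph{Step 2: the identity.} For $k\ge1$ let
\[
T_kF(z)=(S+k)^{-1}F(z)=\int_0^\infty e^{-k\lambda}F(z-\lambda)\,d\lambda .
\]
These operators commute with $S,\Lambda,M,\partial_\tau$, and $T_k(rF)=rT_{k+1}F$. By \eqref{mm} they can be applied to \eqref{sys}. Define
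\[
Z=T_1T_2\Psi,\qquad Y=T_2\Psi=SZ+Z,\qquad W=T_1\Psi=Y+Z .
\]
Applying $T_2$ to the first equation and $T_1$ to the second, we find
\[
SY_1=\Lambda Y_2,\qquad 2r\,\partial_\tau Y_2=S(MW)_2-\Lambda(MW)_1 .
\]
Locally in $(\tau,z)$ we thus have $Y_2\in L^2H^1_\theta$ and $\partial_\tau Y_2\in L^2H^{-1}_\theta$. This regularity permits pairing the second equation with $Y_2$, which gives
\begin{align*}
r\,\partial_\tau\|Y_2\|^2&=\re\langle S(MW)_2,Y_2\rangle-\re\langle(MW)_1,SY_1\rangle\\
&=S\re\langle(MW)_2,Y_2\rangle-\re\langle MW,SY\rangle .
\end{align*}
Since $W=Y+Z$ and $SY=S^2Z+SZ$,
\[
\re\langle MW,SY\rangle=S\Big(\tfrac12\langle MY,Y\rangle+\re\langle MZ,SZ\rangle+\tfrac12\langle MZ,Z\rangle\Big)-\langle MSZ,SZ\rangle .
\]
We arrive at the monotonicity formula
\begin{equation}\label{key}
r\,\partial_\tau\|Y_2\|^2=\langle MSZ,SZ\rangle+S\mathcal F,\qquad|\mathcal F|\lesssim\|Y\|^2+\|Z\|^2 .
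\end{equation}

\emph{Step 3: integration.} Multiply \eqref{key} by a cutoff $\zeta(z)\in[0,1]$ which equals $1$ for $|z|\le L$, vanishes for $|z|\ge L+1$, and has $|\zeta'|\le2$. Integrate in $dz\,d\tau$ over $\R\times J$.

The operator $T_2$ has norm at most $2/3$ on $L^2(dr)$. By \eqref{flux}, the contribution of the left side is thus bounded by $1$ for a.e. $\tau_0,\tau_1$. The flux term is bounded by
\[
C\int_0^\infty e^{-\lambda/2}\big(\mathfrak m(L-\lambda)+\mathfrak m(-L-\lambda)\big)\,d\lambda .
\]
By \eqref{mm}, its upper limit as $L\to\infty$ is $O(1)$, uniformly in $J$. Since $M\ge1-v_*$, we conclude that $\iint\|SZ\|^2\,dz\,d\tau\lesssim1$. Because $Z_2=\Lambda^{-1}SZ_1$, it follows that
\begin{equation}\label{SZ}
SZ_1,\ SZ_2,\ Z_2\quad\text{are $O(1)$ in }\mathcal H:=L^2(d\tau\,dz\,d\theta).
\end{equation}

\emph{Step 4: the remaining component.} Apply $T_1T_2$ to the second equation of \eqref{sys}. The function $T_2T_3b=(S+1)T_3Z_2$ is $O(1)$ in $\mathcal H$, and we obtain
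\[
(1-v_r)Z_1=iv_\theta Z_2+\Lambda^{-1}(MSZ)_2-2r\,\partial_\tau\Lambda^{-1}T_2T_3b .
\]
Also $\Psi=S(SZ)+3SZ+2Z$. Together with \eqref{SZ}, these identities give
\[
(1-v_r)\Psi=F_0+SF_1+r\,\partial_\tau F_2,\qquad\|F_j\|_{\mathcal H}\lesssim1 .
\]
By \eqref{jac}, $\int\langle u,\varphi\rangle\,dt$ is the pairing in $\mathcal H$ of $(1-v_r)\Psi$ with
\[
\Xi=r^{3/2}e^{i\alpha h}\big(\langle\varphi,e_+\rangle_{\C^2},\langle\varphi,e_-\rangle_{\C^2}\big).
\]
The norms of $\Xi$, $S\Xi$ and $r\partial_\tau\Xi$ in $\mathcal H$ are bounded by the norms of $\varphi$ in the statement. An integration by parts concludes the proof.
\end{proof}

\subsection{Dyadic norms}

The letters $\rho,\mu$ denote elements of $2^\Z$. Let $\sum_\rho\chi_\rho=1$ be a smooth real partition of unity on $\R^2\setminus0$, with $\chi_\rho(y)=\chi(y/\rho)$ supported in $\rho/2\le|y|\le2\rho$. Put $P_\mu=\chi_\mu(D)$. For an interval $I$ and $\nu\ge0$ define
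\[
d_{\rho,\nu}=\rho^{-1/2}\big\|\jb{\rho D}^{-\nu}(\chi_\rho u)\big\|_{L^2_I},\qquad N_\nu=\Big(\sum_\rho d_{\rho,\nu}^2\Big)^{1/2},
\]
\[
\beta_\mu=\sup_{R\ge1/\mu}R^{-1/2}\|P_\mu u\|_{L^2(I\times B_R)} .
\]
The scaling $u\mapsto\mu u(\mu t,\mu y)$ preserves the charge, the class of velocities, and these quantities, up to a shift of the indices and a dilation of $I$.

We first remove the time derivative from Proposition \ref{mono}.

\begin{lemma}\label{low}
If $u$ is a solution, $I$ is bounded and $0<\epsilon<1$, then
\[
N_2\lesssim\epsilon^{-1}\|u(0)\|+\epsilon N_1 .
\]
\end{lemma}

\begin{proof}
By duality we must estimate $\int_I\langle u,\sum\varphi_\rho\rangle\,dt$ for finite sums, where
\[
\varphi_\rho=\rho^{-1/2}\chi_\rho\jb{\rho D}^{-2}g_\rho,\qquad\sum\|g_\rho\|_{L^2_I}^2\le1 .
\]
Let $\varphi_\rho^\flat$ solve $(1-\epsilon^2\rho^2\partial_t^2)\varphi^\flat_\rho=\varphi_\rho$ on $I$ with Dirichlet conditions, and put $\varphi^\sharp_\rho=-\epsilon^2\rho^2\partial_t\varphi^\flat_\rho$. Then $\varphi_\rho=\varphi_\rho^\flat+\partial_t\varphi^\sharp_\rho$, and these functions have spatial support in $\operatorname{supp}\chi_\rho$. For $j\le2$ the functions
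\[
\rho^j\nabla^j\varphi^\flat_\rho,\qquad(\epsilon\rho)^{-1}\rho^j\nabla^j\varphi^\sharp_\rho,\qquad\rho^j\nabla^j\partial_t\varphi^\sharp_\rho
\]
are $O(\rho^{-1/2}\|g_\rho\|)$ in $L^2_I$.

Extend $\varphi_\rho^\flat$ by zero outside $I$. By Proposition \ref{mono} and the finite overlap of the supports, $\sum\varphi^\flat_\rho$ contributes $O(\epsilon^{-1}\|u(0)\|)$. For the rest we use the equation:
\[
\int_I\langle u,\partial_t\varphi^\sharp_\rho\rangle\,dt=\big[\langle u,\varphi^\sharp_\rho\rangle\big]_{\partial I}+i\int_I\langle u,H\varphi^\sharp_\rho\rangle\,dt .
\]
Since $\varphi^\sharp_\rho$ has mean zero on $I$,
\[
\sup_t\|\varphi^\sharp_\rho(t)\|^2\lesssim\|\varphi_\rho^\sharp\|_{L^2_I}\|\partial_t\varphi^\sharp_\rho\|_{L^2_I}\lesssim\|g_\rho\|^2 .
\]
The boundary terms therefore add up to $O(\|u(0)\|)$. Finally $\|\jb{\rho D}H\varphi^\sharp_\rho\|_{L^2_I}\lesssim\epsilon\rho^{-1/2}\|g_\rho\|$. So the last integral is $O(\epsilon\|g_\rho\|\sum_{\rho/2\le\rho'\le2\rho}d_{\rho',1})$, and these terms add up to $O(\epsilon N_1)$.
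\end{proof}

The next lemma does not use the equation.

\begin{lemma}\label{sum}
Let $u\in L^\infty L^2$, $R>0$, $\nu>0$ and $1/2<\gamma<1$. Then
\begin{gather}
R^{-1}\|u\|^2_{L^2(I\times B_R)}\lesssim\sum_\mu\min(1,\mu R)^{1/2}\beta_\mu^2,\label{s1}\\
N_\nu+\big\||y|^{-\gamma}|D|^{\frac12-\gamma}u\big\|_{L^2_I}\lesssim\|\beta\|_{\ell^2}.\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
For $m\in C_c^\infty$, the kernel of $m(D/\mu)$ decays rapidly at scale $1/\mu$. Hence
\begin{equation}\label{s3}
\|m(D/\mu)P_\mu u\|_{L^2(I\times B_R)}\lesssim R^{1/2}\min(1,\mu R)^{1/2}\beta_\mu .
\end{equation}
This follows from Minkowski's inequality if $\mu R\ge1$, and from a pointwise bound on $B_{1/\mu}$ otherwise.

Fix a Schwartz function $\Theta$ with spectrum in $B_1$ and $|\Theta|\ge1$ on $B_2$. The norm of $\Theta(y/R)P_\mu u$ in $L^2_I$ is also bounded by the right side of \eqref{s3}. For $\mu R\ge4$ the spectrum of this function lies in $\mu/4\le|\xi|\le4\mu$. We obtain \eqref{s1} by using orthogonality for $\mu R\ge4$, and the triangle and Cauchy--Schwarz inequalities for $\mu R<4$.

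Multiplication by $\chi/\Theta\in C_c^\infty$ is bounded on $H^{-\nu}$. The same spectral localization therefore gives
\[
d_{\rho,\nu}\lesssim\sum_\mu\min\big((\mu\rho)^{1/2},(\mu\rho)^{-\nu}\big)\beta_\mu .
\]
By \eqref{s3}, the norm of $|y|^{-\gamma}|D|^{1/2-\gamma}u$ on $\rho\le|y|\le2\rho$ is at most
\[
C\sum_\mu\min\big((\mu\rho)^{1-\gamma},(\mu\rho)^{1/2-\gamma}\big)\beta_\mu .
\]
Young's inequality on $2^\Z$ yields \eqref{s2}.
\end{proof}

\section{Proof of the main results}

\subsection{Estimates at a fixed frequency}

Let $u$ be a solution and let $I\ni0$ be a bounded interval. Set
\[
E_\mu=\sum_\rho\min\big(\mu\rho,(\mu\rho)^{-1}\big)^{1/4}d_{\rho,1/4},\qquad\text{so that}\quad\|E\|_{\ell^2}\lesssim N_{1/4}.
\]

\begin{proposition}\label{freq}
For $(p,q,s)$ as in \eqref{adm},
\[
\beta_\mu+\mu^{-s}\|P_\mu u\|_{L^p(I;L^q)}\lesssim\|P_\mu u(0)\|+E_\mu .
\]
\end{proposition}

\begin{proof}
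By scaling we take $\mu=1$. Let $\delta>0$ be small, depending only on $v_*$. Split $P_1$ into finitely many multipliers $P$, each with a smooth symbol supported in a ball $|\xi-\xi_0|\le\delta$, where $1/2\le|\xi_0|\le2$. It suffices to estimate $w=Pu$.

We use axes in which $\xi_0=|\xi_0|e_1$, and write $\sigma_1$ for $\sigma\cdot e_1$. Let $Q$ be a multiplier with smooth symbol in $[0,1]$, equal to $1$ on this ball and supported in $|\xi-\xi_0|\le2\delta$.

\emph{Step 1: the localized equation.} Let $A_1=(1-\eta)A$. By Lemma \ref{charge},
\begin{equation}\label{weq}
i\partial_tw=H_1w+F,\qquad H_1=(\sigma-v)\cdot(D+A_1),
\end{equation}
where $F=(\sigma-v)\cdot(P(Au)-A_1Pu)$. We claim that
\begin{equation}\label{err}
\varepsilon(t):=\|\jb y^{-1}w(t)\|+\|\jb yF(t)\|\qquad\text{satisfies}\qquad\|\varepsilon\|_{L^2(I)}\lesssim E_1 .
\end{equation}
Let $\check P$ be the convolution kernel of $P$. The operators to be estimated have kernels
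\[
\jb y^{-1}\check P(y-y')\qquad\text{and}\qquad\jb y\check P(y-y')\big(A(y')-A_1(y)\big).
\]
Since $|\nabla A_1|\lesssim\jb y^{-2}$, both kernels $k$ satisfy
\[
|k(y,y')|+\min(1,|y'|)\,|\nabla_{y'}k(y,y')|\lesssim|y'|^{-1}\jb{y-y'}^{-3}.
\]
Let $\|g\|=1$, and let $\tilde\chi\in C_c^\infty(\R^2\setminus0)$ equal $1$ on $\operatorname{supp}\chi$. Put $h(y')=\tilde\chi(y'/\rho)\int\overline{k(y,y')}g(y)\,dy$.

If $\rho\ge1$, then $\|h\|_{H^1}\lesssim\rho^{-1}$, so $\|\jb{\rho D}^{1/4}h\|\lesssim\rho^{-3/4}$. If $\rho\le1$, then $|h|+\rho|\nabla h|\lesssim\rho^{-1}$ pointwise, so $\|\jb{\rho D}h\|\lesssim1$. By duality, $\chi_\rho u$ contributes $O(\min(\rho^{-1/4},\rho^{1/2})\,d_{\rho,1/4})$ to $\|\varepsilon\|_{L^2(I)}$. Summing over $\rho$ proves \eqref{err}.

As $H_1$ is symmetric, \eqref{weq} and \eqref{err} give
\begin{equation}\label{en}
\sup_{t\in I}\|w(t)\|\lesssim\|w(0)\|+E_1 .
\end{equation}
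Since $w=Qw$, we also have $\|\jb y^{-1}\nabla w(t)\|\lesssim\varepsilon(t)$.

\emph{Step 2: a positive commutator.} Fix a real $g\in C_c^\infty(-2,2)$ with $g=1$ on $[-1,1]$. For $R\ge1$ put
\[
\ell=(R^2+y_2^2)^{1/2},\qquad m=\int_0^{y_1/(\delta\ell)}g(\lambda)^2\,d\lambda,\qquad G=(\delta\ell)^{-1/2}g\Big(\frac{y_1}{\delta\ell}\Big).
\]
Then $\nabla m=G^2n$ with $n=(1,-y_1y_2/\ell^2)$. On $\operatorname{supp}G$ we have $|n_2|\le2\delta$ and $\ell\gtrsim\jb y$. Hence, uniformly in $R$,
\[
|m|\lesssim1,\qquad|G|\lesssim\jb y^{-1/2},\qquad|\nabla G|\lesssim\jb y^{-3/2}.
\]

Let $\D=\sigma\cdot(D+A_1)$ and $\mathcal E(t)=\re\langle m\D w,w\rangle$, so that $|\mathcal E|\lesssim\|w\|^2$. We have $i[H_1,m]=(\sigma-v)\cdot\nabla m$. The commutator $[H_1,\D]$ is multiplication by a bounded matrix supported in $B_2$, because $\operatorname{curl}A_1$ is supported there. Therefore
\[
\dot{\mathcal E}=\re\big\langle((\sigma-v)\cdot n)\,G\D w,\,Gw\big\rangle+O(\varepsilon^2).
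\]
The multiplier $Q'=(D-\xi_0)Q$ has norm at most $2\delta$ and a Schwartz kernel, and
\[
G\D w=|\xi_0|\sigma_1Gw+\sigma\cdot Q'Gw+\sigma\cdot\big([G,Q']w+A_1Gw\big).
\]
The last term is $O(\varepsilon)$ in $L^2$. The Hermitian part of $(\sigma\cdot n)\sigma_1$ is the identity, and $|v\cdot n|\le v_*+2\delta$. Thus, with an absolute constant $C_0$,
\[
\dot{\mathcal E}\ge\Big(\frac{1-v_*}2-C_0\delta\Big)\|Gw\|^2-C\varepsilon\|Gw\|-C\varepsilon^2 .
\]
For small $\delta$, integration in time and \eqref{err}, \eqref{en} give $\|Gw\|_{L^2_I}\lesssim\|w(0)\|+E_1$, uniformly in $R$.

Since $G^2\gtrsim1/R$ on $B_{\delta R}$, this proves the bound for $\beta_1$. Now define
\[
\Gamma=\{|y_1|\le\delta|y_2|\},\qquad\varpi=\jb y^{-1/2}\mathbf 1_\Gamma+\jb y^{-1}.
\]
The case $R=1$, together with \eqref{err}, gives
\begin{equation}\label{trans}
\|\varpi w\|_{L^2_I}\lesssim\|w(0)\|+E_1 .
\end{equation}

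\emph{Step 3: the free flow.} The free propagator in the moving frame is
\[
V(t)=e^{iX(t)\cdot D}e^{-it\sigma\cdot D}=\sum_\pm e^{iX(t)\cdot D\mp it|D|}\,\Pi_\pm,\qquad\Pi_\pm=\tfrac12\Big(1\pm\frac{\sigma\cdot D}{|D|}\Big).
\]
We claim that
\begin{equation}\label{free}
\|\varpi\,QV(t)h\|_{L^2_\R}\lesssim\|h\| .
\end{equation}
Let $\mathcal L$ be any line whose unit normal $n$ satisfies $|n-e_1|\le2\delta$. We first show that $\|QVh\|_{L^2(\R\times\mathcal L)}\lesssim\|h\|$. By Plancherel's theorem along $\mathcal L$ and a $TT^*$ argument, this reduces to the kernels
\[
\int e^{i(X(t)-X(t'))\cdot\xi\mp i(t-t')|\xi|}\,Q(\xi)^2\,\Pi_\pm(\xi)\,d(\xi\cdot n),
\]
with the tangential frequency fixed. The derivative of the phase has modulus at least $(1-v_*-C_0\delta)|t-t'|$, and its higher derivatives are $O(|t-t'|)$. The kernels are thus $O(\jb{t-t'}^{-2})$, which gives the bound on $\mathcal L$.

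To obtain \eqref{free}, integrate the square of this bound over the lines $y_1=cy_2$, $|c|\le\delta$, and over the lines $y_1=c$ with weight $\jb c^{-2}$.

\emph{Step 4: a change of gauge.} Choose a smooth real function $\Phi_0$ on $\R^2\setminus0$, homogeneous of degree zero, with $\nabla\Phi_0=A$ outside $\Gamma$. For a large constant $K$ put
\[
\Phi=(1-\eta(y/K))\Phi_0,\qquad\tilde w=e^{i\Phi}w .
\]
The potential $A_1-\nabla\Phi$ is $O(\jb y^{-1})$ and vanishes outside $\Gamma\cup B_{2K}$. It is therefore $O_K(\varpi^2)$. By \eqref{weq}, \eqref{err} and \eqref{trans},
\[
i\partial_t\tilde w=(\sigma-v)\cdot D\tilde w+\varpi\tilde F,\qquad\|\tilde F\|_{L^2_I}\lesssim_K\|w(0)\|+E_1 .
\]
Consequently
\begin{equation}\label{duh}
Q\tilde w(t)=V(t)\Big(Q\tilde w(0)-i\int_0^tV(t')^{-1}Q\,\varpi\tilde F(t')\,dt'\Big).
\end{equation}

For $h$ with spectrum in $1/4\le|\xi|\le4$, the free Strichartz estimate \cite{GV} reads $\|e^{\pm it|D|}h\|_{L^pL^q}\lesssim\|h\|$. It holds for $V$ as well, since translations preserve $L^q$. Combined with the dual of \eqref{free}, it shows that the integral operator in \eqref{duh}, with the integral extended over all of $I$, maps $L^2_I$ to $L^pL^q$. The Christ--Kiselev lemma \cite{CK} states that an integral operator bounded from $L^2_t$ to $L^p_t$, $p>2$,with Banach space values, remains bounded when its kernel is restricted to $t'<t$ or to $t'>t$. Hence
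\[
\|Q\tilde w\|_{L^p(I;L^q)}\lesssim_K\|w(0)\|+E_1 .
\]

Finally $(1-Q)\tilde w=[e^{i\Phi},Q]w$, and $|\nabla\Phi|\lesssim(K+|y|)^{-1}$. So $\|(1-Q)\tilde w\|_{L^q}\le\frac12\|w\|_{L^q}$ if $K$ is large. Since $|\tilde w|=|w|$, we get $\|w\|_{L^q}\le2\|Q\tilde w\|_{L^q}$, and the proof is complete.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Call a solution \emph{regular} if $N_{1/8}$ is finite on every bounded interval.

\emph{A priori estimates.} Let $u$ be regular and let $I\ni0$ be bounded. By Lemma \ref{sum} and Proposition \ref{freq},
\[
N_{1/8}\lesssim\|\beta\|_{\ell^2}\lesssim\|u(0)\|+N_{1/4}.
\]
For every $\epsilon_0>0$ we have $N_{1/4}\le\epsilon_0N_{1/8}+C(\epsilon_0)N_2$, because the corresponding inequality holds for the symbols. We fix $\epsilon_0$ small and absorb. Lemma \ref{low} then gives
\[
N_{1/8}\lesssim\|u(0)\|+N_2\lesssim\epsilon^{-1}\|u(0)\|+\epsilon N_{1/8}.
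\]
Choosing $\epsilon$ small, we obtain $N_{1/8}\lesssim\|u(0)\|$, with a constant independent of $I$. We return to Proposition \ref{freq} and let $I$ increase to $\R$. This gives
\begin{equation}\label{final}
N_{1/8}^2+\sum_\mu\beta_\mu^2+\sum_\mu\mu^{-2s}\|P_\mu u\|^2_{L^p(\R;L^q)}\lesssim\|u(0)\|^2 .
\end{equation}
Now \eqref{kato} and \eqref{AH} follow from Lemma \ref{sum}. Theorem \ref{T2} follows from the Littlewood--Paley and Minkowski inequalities. It remains to construct a regular solution for every datum.

\emph{Stability under limits.} Let $v_n\to v$ in $L^2_{\rm loc}$ with $|v_n|\le v_*$. Let $u_n$ be regular solutions with velocities $v_n$, and suppose $u_n(0)\to f$ in $L^2$. A subsequence converges weak-$*$ in $L^\infty L^2$ to a function $u$, which solves \eqref{com} for $y\ne0$. It takes the initial value $f$, because the functions $\langle u_n(t),\varphi\rangle$ are uniformly Lipschitz for each $\varphi\in C_c^\infty(\R^2\setminus0)$.

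By \eqref{final} and lower semicontinuity, $\sum\beta_\mu^2<\infty$ for $u$. The right side of \eqref{s1} then tends to zero as $R\to0$, which is \eqref{noflux}. By \eqref{s2}, $N_{1/8}<\infty$. So $u$ is a regular solution.

\emph{Existence.} Let first $v$ be constant, and let $f$ belong to the domain given by Lemma \ref{unif}. By the closed graph theorem, $u=e^{-itH}f$ satisfies $|y|^{-1/2}u\in L^\infty L^2$. It is therefore a regular solution. By stability, a regular solution exists for every $f\in L^2$.

Concatenating such solutions, we cover piecewise constant velocities. A general $v$ is the limit in $L^2_{\rm loc}$ of its averages over dyadic intervals, and stability applies again.

Uniqueness and conservation of the norm were proved in Lemma \ref{charge}. Since the problem can be solved from any initial time, $f\mapsto u(t)$ is onto. \qed

\subsection{Proof of Theorem \ref{T3}}

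We treat $t\to+\infty$; the other limit is analogous. The operators $\mathcal J(t)=e^{-i\alpha\vartheta(t,\cdot)}e^{-it\sigma\cdot D}$ are unitary. We must show that $\mathcal J(t)^{-1}\psi(t)$ converges, and that every element of $L^2$ is such a limit. We use the notation of Proposition \ref{freq}, now with $I=\R$, and write $o(1)$ for terms tending to zero in $L^2$.

\emph{Free waves.} For bounded continuous $k$ one has
\[
k(x/t)e^{\mp it|D|}h=e^{\mp it|D|}k(\pm D/|D|)h+o(1),
\]
because $e^{\pm it|D|}(x/t)e^{\mp it|D|}=x/t\pm D/|D|$. Let $h$ have spectrum in $|\xi-\xi_0|\le2\delta$. Then $e^{-it\sigma\cdot D}h$ is asymptotically concentrated in the two balls $|x\mp te_1|\le9\delta t$.

For $x$ in these balls, $\delta$ small and $t$ large, the segment from $x$ to $x-X(t)$ avoids $\Gamma\cup B_{2K}$. On that segment $\nabla\Phi=A$, so
\[
\Phi(x-X(t))=\Phi_0(x)+\alpha\vartheta(t,x).
\]
In the variable $x$ we therefore have
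\begin{equation}\label{asy}
e^{-i\Phi}V(t)h=\mathcal J(t)h_++o(1),\qquad h_+=\sum_\pm e^{-i\Phi_0(\pm D)}\Pi_\pm h .
\end{equation}

\emph{Existence of the limit.} By \eqref{final} with $(p,q)=(\infty,2)$, the series $\sum P_\mu u(t)$ converges in $L^2$ uniformly in $t$. After scaling, it thus suffices to consider one piece $w=Pu$.

By \eqref{duh} and the dual of \eqref{free}, $V(t)^{-1}Q\tilde w(t)$ converges to some $h$. Moreover
\[
\|(1-Q)\tilde w(t)\|\lesssim\|\jb y^{-1}w(t)\|\to0,
\]
since both $\jb y^{-1}w$ and $\jb y^{-1}\partial_tw$ lie in $L^2_\R$. Thus $w=e^{-i\Phi}V(t)h+o(1)$, and \eqref{asy} applies. Hence $f\mapsto f_+$ is a well defined isometry.

\emph{Surjectivity.} Let $\hat h$ be smooth and supported in $|\xi-\xi_0|\le\delta$, and put $u_1=(1-\eta)e^{-i\Phi}V(t)h$. The error $(i\partial_t-H)u_1$ is supported in $\Gamma\cup B_{2K}$, and is bounded there by $C|V(t)h|$. By nonstationary phase its $L^2$ norm is $O(t^{-2})$.

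Since $u_1$ vanishes near $y=0$, every solution $u$ satisfies
\[
\Big|\frac d{dt}\langle u,u_1\rangle\Big|\lesssim_h t^{-2}\|u(0)\| .
\]
So the values at time $0$ of the solutions which equal $u_1(t)$ at time $t$ converge in $L^2$ as $t\to\infty$. Their limit $f$ generates a solution asymptotic to $u_1$, and $f_+=h_+$ by \eqref{asy}.

As $h$, $\xi_0$ and the dyadic scale vary, the functions $h_+$ span a dense subspace of $L^2$. The range of an isometry is closed, so $f\mapsto f_+$ is onto. \qed

\end{document}
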